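\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\veps}{\varepsilon}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\ent}{\mathrm{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sZ}{\mathsf{Z}}
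\newcommand{\sY}{\mathsf{Y}}

\begin{document}

\title{Random interlacement is isomorphic to i.i.d.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borb\'enyi, R\'ath and Rokob proved that the random interlacement point process of a transient transitive graph is a factor of i.i.d. We remove the transitivity assumption and make the factor map invertible: on every transient weighted graph the process is equivariantly isomorphic to an i.i.d.\ field, and one Borel rule works for all graphs. The main step is to show that, on a class of graphs containing all transitive ones, the labeled trajectories can be reconstructed from the independent stacks of steps by which they leave the vertices. On a Cayley graph of degree $d$, amenable or not, we also show that the process with labels restricted to $[0,u]$ is isomorphic to the Bernoulli shift of base entropy $u\log d$.
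\end{abstract}

\section{Introduction}

\subsection{Random interlacements}

Random interlacements were defined by Sznitman \cite{S10} on Euclidean lattices and by Teixeira \cite{T09} on transient weighted graphs. We work in the latter generality.

Fix a countably infinite set $V$. A \emph{network} $G$ is a family of conductances $c_{xy}=c_{yx}\ge 0$, $x,y\in V$, with $c_{xx}=0$, such that the pairs with $c_{xy}>0$ form a connected, locally finite graph. Put $c_x=\sum_y c_{xy}$. The random walk $X$ on $G$ has transition probabilities $p(x,y)=c_{xy}/c_x$ and Green function $g(x,y)=\sum_{n\ge0}p_n(x,y)/c_y$. Let $\cG\subseteq\R^{V\times V}$ be the Borel set of transient networks. A transitive graph of degree $d$ is always given the conductances $1/d$, which is the normalization of \cite{BRR}.

Let $W$ be the space of maps $w:\Z\to V$ that take each value finitely often, and let $W^*$ be its quotient by time shifts. The \emph{random interlacement point process} $\cZ$ of $G\in\cG$ is the Poisson point process (PPP) on $W^*\times\R_+$ with intensity $\nu_G\times\lambda$. Here $\lambda$ is Lebesgue measure, and $\nu_G$ is a measure on doubly infinite random walk trajectories, recalled in Section~\ref{sub:pm}. The second coordinate of a point is its \emph{label}. We write $\cZ^u$ for the restriction of $\cZ$ to labels in $[0,u]$, and $\cM$ for the space of locally finite point measures on $W^*\times\R_+$.

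\subsection{Factors of i.i.d.\ and isomorphisms}

Permutations of $V$ act on networks, on trajectories, on $\cM$ and on fields $\eta=(\eta_x)_{x\in V}$. A random object on $G$ is a \emph{factor of i.i.d.}\ if it is the image of an i.i.d.\ field under a measurable map that commutes with the automorphisms of $G$. It is \emph{isomorphic to i.i.d.}\ if the map can be chosen almost surely invertible, so that the output retains all the randomness of the input.

Borb\'enyi, R\'ath and Rokob \cite[Theorem 1.1]{BRR} proved that $\cZ$ is a factor of i.i.d.\ on every transient transitive graph. They repeatedly glue finite trajectories into longer ones. This uses fresh randomness at each scale, and the errors are controlled by the bound $p_n(x,y)\le Cn^{-3/2}$, which can fail without transitivity.

\subsection{Statements of results}

\begin{theorem}[Main result]\label{thm:main}
There are Borel maps $\Psi:\cG\times[0,1]^V\to\cM$ and $\Psi':\cG\times\cM\to[0,1]^V$ such that the following hold for every transient network $G$.
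\begin{enumerate}[(i)]
\item If $\eta$ is an i.i.d.\ $\mathrm{UNI}[0,1]$ field, then $\Psi(G,\eta)$ is a PPP with intensity $\nu_G\times\lambda$.
\item For such $\eta$ we have $\Psi'(G,\Psi(G,\eta))=\eta$ almost surely.
\item For all permutations $\varphi$ of $V$, all $\eta\in[0,1]^V$ and all $\omega\in\cM$,
\[
\Psi(\varphi G,\varphi\eta)=\varphi\Psi(G,\eta),\qquad \Psi'(\varphi G,\varphi\omega)=\varphi\Psi'(G,\omega).
\]
\end{enumerate}
\end{theorem}

Taking $\varphi\in\mathrm{Aut}(G)$, we see that $\cZ$ is isomorphic to i.i.d.\ on every transient network. The rule uses no root, so it also realizes $\cZ$ as a factor of i.i.d.\ on every transient random rooted network, unimodular or not.

On transitive graphs the essential part of the isomorphism is explicit. List the visits of $\cZ$ to a vertex $x$ in order of increasing label, and in order of time within a trajectory. Let $\xi_x(k)$ be the vertex that follows the $k$'th visit. We call $\xi_x$ the \emph{stack} at $x$. The variables $\xi_x(k)$ are independent with laws $p(x,\cdot)$, see Lemma~\ref{lem:fresh}. The stacks record neither the labels nor the way the steps fit together into trajectories. Nevertheless, both can be recovered.

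\begin{theorem}[Reconstruction from the stacks]\label{thm:stacks}
Suppose that the random walk on $G\in\cG$ satisfies
\begin{equation}\label{eq:cond}
\liminf_{n\to\infty} g(X(n),X(n))<\infty\quad\text{almost surely},
\end{equation}
as it does when $G$ is transitive. Then $\cZ$ is almost surely equal to a measurable function of $\xi$.
\end{theorem}

Theorem~\ref{thm:stacks} does not hold on all networks (Remark~\ref{rem:example}). However, when \eqref{eq:cond} fails, almost every trajectory has a distinguished time origin, and this gives a direct proof of Theorem~\ref{thm:main}.

In \cite[Theorem 5.1]{BRR} the process with restricted labels is shown to be a factor of i.i.d. On Cayley graphs we identify it up to isomorphism. The \emph{Bernoulli shift of base entropy $h$} over a countably infinite group $\Gamma$ is the translation action on an i.i.d.\ field whose marginal has Shannon entropy $h$. By Seward's theorem \cite{Se22}, its isomorphism class depends only on $h$.

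\begin{theorem}[Interlacement with restricted labels is Bernoulli]\label{thm:level}
Let $G$ be a transient Cayley graph of degree $d$ of a group $\Gamma$, and let $0<u<\infty$. The action of $\Gamma$ on $\cZ^u$ is isomorphic to the Bernoulli shift of base entropy $u\log d$.
\end{theorem}

One may also ask for a \emph{finitary} factor map, which computes the output at a vertex from the input in a random finite ball. This is not possible for the labeled process. Let $\cL^u_x$ be the set of labels at most $u$ of the trajectories that visit $x$, and let $\mathcal I^u=\{x:\cL^u_x\ne\emptyset\}$.

\begin{proposition}[No finitary version]\label{prop:fin}
Let $G$ be a transient transitive graph and let $0<u<\infty$. None of the following is a finitary factor of i.i.d.:
(i) the field $(\cL^\infty_x)_{x\in V}$; (ii) the field $(\cL^u_x)_{x\in V}$, if $G$ is unimodular; (iii) the set $\mathcal I^u$, if $G$ is amenable.
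\end{proposition}

Our isomorphism theorems concern labeled trajectories. On nonamenable Cayley graphs we do not know whether the process obtained from $\cZ^u$ by erasing the labels is Bernoulli, or whether $\mathcal I^u$ is a finitary factor of i.i.d.

\subsection{Related literature}

\subsubsection{Factors versus isomorphisms}

Over countable amenable groups, factors of Bernoulli shifts are Bernoulli \cite{OW87}. For translations of an amenable Cayley graph, an abstract isomorphism therefore already follows from \cite{BRR}. Over nonamenable groups this implication can fail, as Popa's work \cite{P06} shows; see the survey \cite{B20}. For non-unimodular transitive graphs, a time origin is constructed in \cite[Proposition 1.3]{BRR}, following a suggestion of Tim\'ar. Section~\ref{sec:origin} adapts that idea.

Factors of i.i.d.\ on random rooted graphs are studied in \cite{ARS}, and a single Borel rule for the free uniform spanning forest on all graphs is given in \cite{OAI}. Zero-one laws for interlacements on general networks, and their failure, are treated in \cite{C26}. The value $u\log d$ is analogous to the entropy formula of \cite{JMRR} for Poisson suspensions of recurrent Markov chains.

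\subsubsection{Stacks and strong solutions}

Stack representations of random walks go back to Diaconis and Fulton \cite{DF} and to Wilson \cite{W96}. There a walk with a known starting point reads the stacks, whereas our trajectories arrive from infinity. Theorem~\ref{thm:stacks} says that the local times are a strong solution of an equation driven by the stacks. For Brownian local times on the line, a representation of this kind appears in \cite{AHS}. We borrow from Yamada and Watanabe \cite{YW} the use of two solutions that are conditionally independent given the noise, and from Le Gall \cite{LG} the idea of examining their maximum.

\subsubsection{Finitary factors}

Proposition~\ref{prop:fin} applies known obstructions. Mester \cite{M23} showed that a finitary factor on the $3$-regular tree cannot have infinite clusters sharing a continuously distributed label. Part (iii) uses the exponential large deviation bounds satisfied by finitary factors, as in \cite{BMR,Sp25}.

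\section{Setup and notation}

Sections~\ref{sub:rw} and~\ref{sub:pm} collect standard facts about random walks and interlacements. Section~\ref{sub:can} sets up a language for constructions that apply to all networks at once.

\subsection{Random walks}\label{sub:rw}

Let $P_x$ be the law of the walk started at $x$. Let $P^\pm_x$ be the law on $W$ under which $(w(n))_{n\ge0}$ and $(w(-n))_{n\ge0}$ are independent with law $P_x$. If $r_x$ is the probability of returning to $x$, then
\[
c_x\,g(x,x)=\frac1{1-r_x},\qquad P_y(X\text{ visits }x)=\frac{g(y,x)}{g(x,x)}.
\]
Write $Pf(x)=\sum_y p(x,y)f(y)$. We call $f:V\to[0,\infty)$ a \emph{potential} if $Pf\le f$ and $P^nf\to0$ pointwise. For example, $g(\cdot,y)=g(y,\cdot)$ is a potential. By supermartingale convergence and Fatou's lemma,
\begin{equation}\label{eq:pot}
f(X(n))\to0\quad\text{almost surely, for every potential } f.
\end{equation}

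\subsection{Point measures}\label{sub:pm}

Let $\pi^*:W\to W^*$ be the projection. For finite $K\subset V$, let $W^*(K)$ be the set of trajectories that visit $K$, and let $H_K(w)$ be the time of the first visit. The measure $Q=\sum_x c_xP^\pm_x$ is invariant under time shifts, by reversibility. By \cite[Theorem 2.1]{T09} there is a unique measure $\nu=\nu_G$ on $W^*$ such that
\begin{equation}\label{eq:nu}
\nu(A)=Q\big(\pi^*(w)\in A,\ H_K(w)=0\big)\qquad\text{for finite $K$ and measurable } A\subseteq W^*(K).
\end{equation}
The number $\capa(K)=\nu(W^*(K))=\sum_{x\in K}c_xP_x(X(n)\notin K\text{ for all }n\ge1)$ is the capacity of $K$. Local finiteness in the definition of $\cM$ means finiteness on each $W^*(K)\times[0,u]$. The spaces $W^*$ and $\cM$ are standard Borel, and the law of $\cZ$ is a Borel function of $G$.

We will use the following \emph{local description}. The labels of the trajectories that visit $K$ form a Poisson process of rate $\capa(K)$. These trajectories are i.i.d.\ and independent of the labels, and from time $H_K$ on each of them is a random walk.

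In particular, the number $N^u_x$ of visits of $\cZ^u$ to $x$ is a sum of $\mathrm{POI}(u/g(x,x))$ many independent geometric variables on $\{1,2,\dots\}$ with success probability $1-r_x$. Hence
\begin{equation}\label{eq:moments}
\E[N^u_x/c_x]=u,\qquad \mathrm{Var}(N^u_x/c_x)\le 2u\,g(x,x).
\end{equation}

\subsection{Canonical isomorphisms}\label{sub:can}

In this subsection, invariance and equivariance refer to all permutations of $V$.

\begin{definition}[Models, canonical isomorphism]
Let $\cG'\subseteq\cG$ be an invariant Borel set. A \emph{model} over $\cG'$ consists of a standard Borel space $E$, on which the permutations act by Borel maps, and a Borel family $(\mu_G)_{G\in\cG'}$ of laws on $E$ with $\varphi\mu_G=\mu_{\varphi G}$. A subset of $\cG'\times E$ is \emph{full} if it is invariant and Borel, and its section over each $G$ has $\mu_G$-measure one. Two models are \emph{canonically isomorphic} if there is an equivariant Borel bijection between full sets which preserves the coordinate $G$ and, for each $G$, carries one law to the other.
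\end{definition}

This is an equivalence relation. By the Lusin--Souslin theorem, a Borel injection between standard Borel spaces has a Borel image and a Borel inverse. So it is enough to construct an injection with these properties on a full set. The \emph{uniform model} is the i.i.d.\ $\mathrm{UNI}[0,1]$ field.

For an atomless law $\mu$ on a standard Borel space, define the \emph{quantile map} $q_\mu$ by applying a fixed Borel embedding into $[0,1]$ and then the distribution function of the image of $\mu$. It carries $\mu$ to $\mathrm{UNI}[0,1]$ and is injective on a set of measure one. The map, this set and the inverse map are jointly Borel in $\mu$ and the argument. Composing one quantile map with the inverse of another converts any atomless law into any other.

\begin{lemma}[Breaking local symmetries]\label{lem:sym}
Let $E_1,E_2$ be standard Borel spaces. Consider a model consisting of mutually independent variables $U_x\in E_1$ and $Y_x\in E_2^V$, $x\in V$, where each $U_x$ has an atomless law. Let permutations act by $(\varphi U)_{\varphi x}=U_x$ and $(\varphi Y)_{\varphi x}(\varphi y)=Y_x(y)$. This model is canonically isomorphic to the uniform model.
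\end{lemma}

\begin{proof}
Convert $U_x$ into a pair $(U^1_x,U^2_x)$ of independent uniform variables. Almost surely the $U^1_x$ are distinct. For each $x$, list $V$ as $v^x_0,v^x_1,\dots$ by increasing distance from $x$, breaking ties by $U^1$. Given $U^1$, the variables
\[
Y'_x=\big(U^2_x,\,(Y_x(v^x_i))_{i\ge0}\big)\in[0,1]\times E_2^{\N}
\]
are independent. Their laws $\mu_x$ are atomless Borel functions of $(G,U^1)$, and neither $Y'_x$ nor $\mu_x$ depends on the names of the vertices. Put $U^3_x=q_{\mu_x}(Y'_x)$. The pairs $(U^1_x,U^3_x)$ are i.i.d.\ uniform on $[0,1]^2$, and on a full set they determine $(U,Y)$. Finally, convert each pair into a single uniform variable.
\end{proof}

\section{Networks whose trajectories have a time origin}\label{sec:origin}

By irreducibility, \eqref{eq:cond} does not depend on the starting point. Let $\cG_1$ be the set of networks that satisfy it, and let $\cG_2=\cG\setminus\cG_1$. Both sets are invariant and Borel. This section settles the easier one.

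\begin{proposition}[Isomorphism from a time origin]\label{prop:G2}
Over $\cG_2$, the process $\cZ$ is canonically isomorphic to the uniform model.
\end{proposition}

\begin{proof}
Let $m$ be the least integer for which $A=\{x:g(x,x)\le m\}$ is nonempty, and put
\[
f(x)=P_x(X\text{ visits $A$ at least once, but only finitely often}).
\]
Since \eqref{eq:cond} fails, the walk has a positive chance of visiting $A$ finitely often. Thus $f>0$ everywhere, by irreducibility. Moreover, $P^nf(x)$ is the probability that there is a last visit to $A$ and that it occurs at time $n$ or later. So $f$ is a potential.

Let $\overline W$ be the set of $w\in W$ with $f(w(n))\to0$ as $|n|\to\infty$. By \eqref{eq:pot}, its complement is $Q$-null. For $w\in\overline W$, let $n_0(w)$ be the first time at which $f(w(n))$ is maximal. Then
\[
w\mapsto(\pi^*(w),n_0(w))
\]
is a bijection from $\overline W$ to $\pi^*(\overline W)\times\Z$. It carries $Q$ to the product of $\nu$ and counting measure. Indeed, for $B\subseteq W^*(K)$ and $k\in\Z$, shift invariance and \eqref{eq:nu} give
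\begin{align*}
Q(\pi^*\in B,\,n_0=k)&=\sum_{j\in\Z} Q(\pi^*\in B,\,n_0=k,\,H_K=j)\\
&=\sum_{j\in\Z} Q(\pi^*\in B,\,n_0=k-j,\,H_K=0)=\nu(B).
\end{align*}

Fix a measure-preserving Borel bijection $\R_+\to\Z\times\R_+$ and apply it to the labels. Together with the bijection above, this turns $\cZ$ injectively into a PPP on $W\times\R_+$ with intensity $Q\times\lambda$. The points with $w(0)=x$ are independent for different $x$. They consist of a Poisson process $U_x$ of labels with rate $c_x$, and an independent i.i.d.\ sequence $w^{x,1},w^{x,2},\dots$ with law $P^\pm_x$. Encode this sequence by $Y_x(y)=(\ind[w^{x,i}(n)=y])_{i,n}$. All these operations are Borel and equivariant in $(G,\cZ)$, so Lemma~\ref{lem:sym} applies.
\end{proof}

\section{Stacks and odometers}

We now fix our notation for the stacks and show that the entries not yet used at a given moment are fresh. Here $G$ is any transient network.

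Almost surely, $\cZ$ consists of nearest neighbour trajectories with distinct labels, and every vertex is visited infinitely often. Call such a configuration \emph{regular}. Order all its visits by label and, within a trajectory, by time. Denote this order by $\prec$. We name the $k$'th visit to $x$ by the pair $a=(x,k)$, and we write $t(a)$ for its label and $\xi(a)=\xi_x(k)$ for the next vertex. The visits with a given label, read in the order $\prec$, spell out a trajectory. Therefore
\begin{equation}\label{eq:det}
\text{a regular configuration is determined by $t$ and $\prec$.}
\end{equation}

\begin{definition}[Odometers]
For $u\in(0,\infty]$ and $b\in V\times\{1,2,\dots\}$, put
\[
N^{u,b}_y=\#\{k: t(y,k)\le u,\ (y,k)\prec b\}.
\]
An \emph{odometer} is one of the fields $N^{u,b}$, or one of the local time fields $N^u$ with $u<\infty$.
\end{definition}

For $R:V\to\N$ define the \emph{inflow} $I_z(R)=\sum_y\#\{k\le R_y:\xi_y(k)=z\}$. It is increasing in $R$. Every visit has an immediate predecessor on its trajectory, so for $b=(x,n)$,
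\begin{equation}\label{eq:flow}
I_z(N^u)=N^u_z,\qquad I_z(N^{u,b})=N^{u,b}_z+\ind[z=x,\ t(b)\le u].
\end{equation}
Let $\xi^a$ denote the collection of all entries of $\xi$ other than $\xi(a)$.

\begin{lemma}[Unused entries are fresh]\label{lem:fresh}\leavevmode
\begin{enumerate}[(i)]
\item The variables $\xi_x(k)$ are independent, and $\xi_x(k)$ has law $p(x,\cdot)$.
\item Let $R$ be an odometer, $a=(y,k)$ and $z\in V$. For every bounded measurable $\Phi$,
\[
\E\big[\Phi(R,\xi^a);\,R_y<k,\ \xi(a)=z\big]=p(y,z)\,\E\big[\Phi(R,\xi^a);\,R_y<k\big].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be a finite set that contains $y$ and, if $R=N^{u,b}$, the vertex of $b$. Let $a_1\prec a_2\prec\cdots$ be the visits to $K$, and put
\[
\mathcal H_j=\sigma\big(a_i,\,t(a_i)\text{ for }i\le j+1;\ \ \xi(a_i)\text{ for }i\le j\big).
\]
By the local description and the Markov property, given $\mathcal H_j$ the vertex $\xi(a_{j+1})$ is a random walk step from the vertex of $a_{j+1}$.

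Choose finitely many pairs $e=(x_e,k_e)$ with $x_e\in K$, and a neighbour $z_e$ of each $x_e$. Put $F_e=\ind[\xi(e)=z_e]/p(x_e,z_e)$ for these $e$, and $F_e=1$ for all others. Then $\prod_{i\le j}F_{a_i}$ is a bounded $(\mathcal H_j)$-martingale with limit $\prod_eF_e$. So $\E\prod_eF_e=1$, which proves (i).

The number $\theta=\sum_{x\in K}R_x$ is a finite $(\mathcal H_j)$-stopping time, and $R|_K$ is $\mathcal H_\theta$-measurable. For every event $B\in\sigma(R|_K)$, optional stopping gives
\[
\E\Big[\prod_eF_e;\,B\Big]=\E\Big[\prod_{i\le\theta}F_{a_i};\,B\Big].
\]
If $B\subseteq\{R_y<k\}$, the right side does not involve $F_a$. The left side is therefore unchanged when $F_a$ is replaced by $1$. This is (ii) for indicators of cylinder events, and the monotone class theorem gives the general case.
\end{proof}

\section{Main result follows from the reconstruction theorem}

In this section we assume Theorem~\ref{thm:stacks}, whose proof is given in Section~\ref{sec:rec}. Two tasks remain. The reconstruction must be made canonical, and the stacks must be recoded as uniform variables.

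\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to show that $\cZ$ is canonically isomorphic to the uniform model over $\cG$. Outside the two full sets we then let $\Psi$ be the zero measure and $\Psi'$ the zero field, which preserves equivariance. By Proposition~\ref{prop:G2} we may work over $\cG_1$.

\emph{From $\cZ$ to $\xi$.} For $a=(x,k)$ and any $b$, put $D_{a,b}=(e^{-t(a)},\ind[a\prec b])$. Let $D^m_{a,b}$ be the conditional expectation of $D_{a,b}$ given the first $m$ entries of the stacks within distance $m$ of $x$. This is an elementary conditional expectation with respect to a finite partition, so it is an equivariant Borel function of $(G,\xi)$. Consider the set of $(G,\omega)$ such that $\omega$ is regular and
\[
D_{a,b}(\omega)=\lim_{m\to\infty}D^m_{a,b}(G,\xi(\omega))\qquad\text{for all }a,b.
\]
This set is full, by Theorem~\ref{thm:stacks} and martingale convergence. By \eqref{eq:det}, the map $(G,\omega)\mapsto(G,\xi(\omega))$ is injective on it. Hence $\cZ$ and $\xi$ are canonically isomorphic.

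\emph{From $\xi$ to the uniform model.} The stack at a vertex of degree one is deterministic. Call the other vertices \emph{inner}. For inner $x$, let $\sigma_x$ be the order in which the neighbours of $x$ first appear in $\xi_x$. Let $\tau_{xy}$, $y\sim x$, be independent $\mathrm{EXP}(1)$ variables. Ordering the neighbours by increasing $\tau_{xy}/c_{xy}$ gives an order with the same law as $\sigma_x$, since both orders arise by sampling without replacement with weights $c_{xy}$.

Condition on the order and name each neighbour by its rank. The stack and the vector $(\tau_{xy})_y$ then both have atomless laws, which depend only on the ordered list of conductances. Quantile maps convert the first into the second. This is injective, because the order can be read from the resulting vector. By Lemma~\ref{lem:fresh}(i), $\xi$ is thus canonically isomorphic to an i.i.d.\ $\mathrm{EXP}(1)$ family $(\tau_{xy})$, indexed by the directed edges $(x,y)$ with $x$ inner.

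Set $\tau_{xy}=0$ for all other pairs, and put $U_y=\sum_x\tau_{xy}$ and $Y_y(x)=\tau_{xy}/U_y$. Every $y$ has an inner neighbour, since otherwise $G$ would be a finite star. So $U_y$ has a gamma law, and it is independent of the vector of proportions $Y_y$. Different vertices $y$ use disjoint sets of variables. Lemma~\ref{lem:sym} completes the proof.
\end{proof}

\section{Reconstructing the interlacement from its stacks}\label{sec:rec}

This section proves Theorem~\ref{thm:stacks}. Sample $\xi$, and then sample $\cZ$ and $\cZ'$ independently from the conditional law of the interlacement given $\xi$. These are two interlacements with the same stacks, and we have to show that they coincide. Primes mark the objects built from $\cZ'$.

The idea is as follows. The excess of the local time of $\cZ'$ over that of $\cZ$ is subharmonic on average, so if it is present at all, it is fed from infinity. It then behaves like an additional cloud of random walks. Such a cloud would make the upper tail of the local time of $\cZ'$ heavier than that of $\cZ$, although the two have the same law.

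\begin{lemma}[The excess is subharmonic]\label{lem:sub}
Let $R$ be an odometer of $\cZ$ and $R'$ an odometer of $\cZ'$, and put $h(y)=\E[(R'_y-R_y)_+\mid R]/c_y$. Then almost surely
\[
Ph(z)\ge\E\big[(I_z(R')-I_z(R))_+\mid R\big]/c_z,\qquad z\in V.
\]
\end{lemma}

\begin{lemma}[The local times agree]\label{lem:local}
Under \eqref{eq:cond}, we have $N^u=N'^u$ almost surely for each $0<u<\infty$.
\end{lemma}

We first explain how the theorem follows from these two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:stacks}]
Since $t(y,k)=\inf\{u\in\mathbb Q_+:N^u_y\ge k\}$, Lemma~\ref{lem:local} gives $t=t'$. It remains to compare the orders. Fix $b=(x,n)$, and put
\[
R=N^{\infty,b},\qquad R'=N'^{\infty,b},\qquad f(y)=\E[(R'_y-R_y)_+]/c_y.
\]
If $R_y<k\le R'_y$, then $(y,k)\succeq b$ and $(y,k)\prec' b$. As $t=t'$, this forces $t(y,k)=t(b)$. So $(R'_y-R_y)_+$ is at most the number of visits to $y$ made from $b$ onwards by the $\cZ$-trajectory containing $b$. That part of the trajectory is a random walk from $x$, whence $f\le g(x,\cdot)$.

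By \eqref{eq:flow} we have $I_z(R')-I_z(R)=R'_z-R_z$, so Lemma~\ref{lem:sub} gives $f\le Pf$. Therefore $f\le P^mf\le P^mg(x,\cdot)\to0$. By symmetry, $R=R'$ almost surely. Since $b$ was arbitrary, $\prec$ and $\prec'$ agree, and $\cZ=\cZ'$ by \eqref{eq:det}. Thus the conditional law of $\cZ$ given $\xi$ is almost surely a point mass.
\end{proof}

\subsection{Subharmonicity}

\begin{proof}[Proof of Lemma~\ref{lem:sub}]
Let $a=(y,k)$. Apply Lemma~\ref{lem:fresh}(ii) to $R'$, with $\Phi$ depending only on $\xi^a$. Together with Lemma~\ref{lem:fresh}(i), it shows that $\prob(R'_y<k\mid\xi)=\prob(R'_y<k\mid\xi^a)$. By conditional independence, $\prob(R'_y\ge k\mid\cZ)$ is therefore a function of $\xi^a$. Inserting this function into Lemma~\ref{lem:fresh}(ii) for $R$ yields
\[
\prob\big(R_y<k\le R'_y,\ \xi(a)=z\mid R\big)=p(y,z)\,\prob\big(R_y<k\le R'_y\mid R\big).
\]
Sum over $y$ and $k$. The right side becomes $\sum_yc_yp(y,z)h(y)=c_zPh(z)$. The left side becomes $\E[I_z(R\vee R')-I_z(R)\mid R]$. Finally, $I_z(R\vee R')\ge I_z(R)\vee I_z(R')$.
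\end{proof}

\subsection{A lower bound on the tail of the local time}

Fix $u$ and abbreviate $N=N^u$, $N'=N'^u$. Put
\[
h(y)=\E[(N'_y-N_y)_+\mid N]/c_y,\qquad f(y)=\E h(y)\le u.
\]
Lemma~\ref{lem:sub} and \eqref{eq:flow} give $Ph\ge h$. So we may define the increasing limits $\bar h=\lim_mP^mh$ and $\bar f=\lim_m P^mf=\E\bar h\le u$. Almost surely $\bar h$ is finite and harmonic. The function $\bar f-f$ is a potential.

\begin{lemma}[Tail inequality]\label{lem:tail}
Let $x\in V$ and $\beta>0$. Let $J\sim\mathrm{POI}(u/g(x,x))$ and $B\sim\mathrm{POI}(\beta)$ be independent. There is a function $\psi:\N\to[0,1]$ such that $\E\psi(N_x)=\prob(J=B)$ and
\begin{equation}\label{eq:tail}
\E\big[\psi(N_x)\,\bar h(x)\big]\le\bar f(x)-f(x)+g(x,x)\,\E[(J-B)_+].
\end{equation}
\end{lemma}

\begin{proof}
Write $r=r_x$. For $n\ge0$, let $h_n$ be the function of Lemma~\ref{lem:sub} for $R=N$ and $R'=N'^{u,(x,n+1)}$. By \eqref{eq:flow} we have $I_y(R')\ge R'_y$ for all $y$, while
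\[
R'_x=N'_x\wedge n,\qquad I_x(R')=N'_x\wedge(n+1).
\]
Lemma~\ref{lem:sub} thus gives $Ph_n\ge h_n$ everywhere, and $Ph_n(x)\ge h_{n+1}(x)$. Also $h_n\le h\le\bar h$. So $s_n=\bar h-h_n$ is nonnegative and superharmonic, and
\[
s_{n+1}(x)\ge Ps_n(x)\ge r\,s_n(x),
\]
where the last step is optional stopping at the first return to $x$. On $\{N_x=k\}$ we have $h_k(x)=0$, that is, $s_k(x)=\bar h(x)$. It follows that
\[
s_n(x)\ge\psi_n(N_x)\,\bar h(x),\qquad\text{where }\psi_n(k)=r^{n-k}\ind[k\le n].
\]
Moreover, $\E[h(x)-h_n(x)]\le\E[(N'_x-n)_+]/c_x$, and $N'_x$ has the law of $N_x$. Taking expectations, we get
\begin{equation}\label{eq:tailn}
\E\big[\psi_n(N_x)\,\bar h(x)\big]\le\bar f(x)-f(x)+\E[(N_x-n)_+]/c_x.
\end{equation}

By Section~\ref{sub:pm}, $N_x$ has the law of the time of the $J$'th success in independent trials with success probability $1-r$ (time $0$ if $J=0$). Let $B_n$ count the successes in the first $n$ trials. The event $B_n=J$ means that the $J$'th success comes by time $n$ and is followed only by failures up to time $n$. If $B_n<J$, each missing success takes $1/(1-r)=c_xg(x,x)$ further trials on average. Hence
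\[
\E\psi_n(N_x)=\prob(J=B_n),\qquad \E[(N_x-n)_+]/c_x=g(x,x)\,\E[(J-B_n)_+].
\]
Now average \eqref{eq:tailn} over an independent $n\sim\mathrm{POI}(\beta/(1-r))$, and let $\psi$ be the average of $\psi_n$. By thinning, $B_n$ becomes a $\mathrm{POI}(\beta)$ variable independent of $J$.
\end{proof}

\subsection{The local times agree}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Run a random walk $X$ from an arbitrary vertex $o$, independently of $(\cZ,\cZ')$. Almost every path of $X$ has the following properties.
\begin{enumerate}[(a)]
\item The bounded submartingale $f(X(n))$ converges.
\item $(\bar f-f)(X(n))\to0$ and $g(y,X(n))\to0$ for every $y$, by \eqref{eq:pot}.
\item For almost every $N$, the sequence $\bar h(X(n))$ has a finite limit $\bar h_\infty$. This follows from Fubini's theorem, since for fixed $N$ the sequence is a nonnegative martingale.
\item Along some subsequence $(x_j)$ of the path, $g(x_j,x_j)\to\gamma<\infty$, by \eqref{eq:cond}.
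\end{enumerate}
Fix such a path. We will show that $f(x_j)\to0$. By (a) this gives $f(o)\le E_o[\lim_nf(X(n))]=0$, so $N'_o\le N_o$ almost surely, and the lemma follows by symmetry.

If $\gamma=0$, then $f(x_j)\le2\sqrt{u\,g(x_j,x_j)}\to0$ by \eqref{eq:moments}. So assume $\gamma>0$. For finite $K$, the probability that some trajectory of $\cZ^u$ visits both $K$ and $x_j$ is at most
\[
u\sum_{y\in K}c_yP^\pm_y(w\text{ visits }x_j)\le 2u\sum_{y\in K}c_y\frac{g(y,x_j)}{g(x_j,x_j)},
\]
which tends to zero by (b). The trajectories that avoid $K$ are independent of $N|_K$. Approximating in $L^1$ by functions of $N|_K$, we conclude that
\begin{equation}\label{eq:mix}
\mathrm{Cov}\big(F(N),\psi^{(j)}(N_{x_j})\big)\to0
\end{equation}
for every bounded measurable $F$ and all functions $\psi^{(j)}:\N\to[0,1]$.

Fix $\beta$ and apply Lemma~\ref{lem:tail} at $x_j$. Bound $\bar h(x_j)$ from below by $\bar h(x_j)\wedge1$, which converges in $L^1$ to $\bar h_\infty\wedge1$, a function of $N$. Letting $j\to\infty$ in \eqref{eq:tail} and using \eqref{eq:mix} and (b), we obtain
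\begin{equation}\label{eq:limit}
\prob(J=B)\,\E[\bar h_\infty\wedge1]\le\gamma\,\E[(J-B)_+].
\end{equation}
Here $J\sim\mathrm{POI}(\alpha)$ with $\alpha=u/\gamma$, and $B\sim\mathrm{POI}(\beta)$ is independent of $J$. Put $s=\sqrt{\alpha\beta}$. For $i\ge1$, the Cauchy--Schwarz inequality gives
\[
\prob(J-B=i)=e^{-\alpha-\beta}\Big(\frac\alpha\beta\Big)^{i/2}\sum_{k\ge0}\frac{s^{k+i}}{(k+i)!}\,\frac{s^k}{k!}\le\Big(\frac\alpha\beta\Big)^{i/2}\prob(J=B).
\]
So \eqref{eq:limit} implies $\E[\bar h_\infty\wedge1]\le\gamma\sum_{i\ge1}i(\alpha/\beta)^{i/2}$. Letting $\beta\to\infty$ shows that $\bar h_\infty=0$ almost surely.

Thus $h(x_j)\le\bar h(x_j)\to0$ almost surely. By \eqref{eq:moments}, $\E[h(x_j)^2]\le u^2+2u\,g(x_j,x_j)$ stays bounded. Hence $f(x_j)=\E h(x_j)\to0$.
\end{proof}

\begin{remark}[The stacks do not always suffice]\label{rem:example}
On the rooted binary tree, give the edges of generation $n$ conductance $(3/4)^n$. The walk has positive speed, so $\sum_nc_{w(n)}<\infty$ for $\nu$-almost every trajectory $w$. As $\capa(\{x\})\le c_x$, the trajectories of $\cZ$ that meet such a $w$ have labels bounded away from zero. The stacks of $\cZ+\delta_{(w,t)}$ are therefore the same for all small $t$. By the Mecke formula, any set of probability one contains $\cZ+\delta_{(w,t)}$ for almost every $(\cZ,w,t)$. So the stacks do not determine $\cZ$ on this network.
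\end{remark}

\section{Interlacement with restricted labels on Cayley graphs}

This section proves Theorem~\ref{thm:level}. Here $V=\Gamma$, the identity is $o$, and the neighbours of $x$ are $xs$, $s\in S$, where $|S|=d$. Equivariance now refers to left translations. We identify $\xi_x(k)$ with $x^{-1}\xi_x(k)$, so the entries are i.i.d.\ uniform on $S$. Write $\ent$ for Shannon entropy, $\sZ_u$ for the action on $\cZ^u$, and $\sB_h$ for the Bernoulli shift of base entropy $h$. By \cite{Se22}, $\sB_h\times\sB_{h'}\cong\sB_{h+h'}$.

\begin{lemma}[Bernoulli after adding a little randomness]\label{lem:stable}
For all $u,\veps>0$ we have $\sZ_u\times\sB_\veps\cong\sB_{u\log d+\veps}$.
\end{lemma}

\begin{lemma}[Splitting off a little randomness]\label{lem:split}
For each $u>0$ there are $\delta>0$ and a measure-preserving action $\sY$ such that $\sZ_u\cong\sB_\delta\times\sY$.
\end{lemma}

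The two lemmas combine as follows.

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Put $h=u\log d$. Disjoint intervals of labels are independent, so $\sZ_{2u}\cong\sZ_u\times\sZ_u$. Applying Lemmas~\ref{lem:split} and~\ref{lem:stable} alternately, we get
\[
\sZ_{2u}\cong\sZ_u\times\sB_\delta\times\sY\cong\sB_h\times\sB_\delta\times\sY\cong\sB_h\times\sZ_u\cong\sB_{2h}.\qedhere
\]
\end{proof}

\subsection{Recoding letters that sit on a random set}

Both lemmas use the technique of applying Ornstein's theorem along equivariant lines, which we take from \cite{B12,Se22}. The \emph{density} of an equivariant random set $A\subseteq\Gamma$ is $\prob(o\in A)$.

\begin{lemma}[Recoding]\label{lem:recode}
Let $\Gamma$ act on a standard probability space, preserving the measure. Let $\cY$ be an invariant $\sigma$-algebra on which the action is ergodic and essentially free. Let $A$ be an equivariant $\cY$-measurable set of density $\alpha$. Let $(\ell_x)_{x\in A}$ be equivariant letters that, given $\cY$, are i.i.d.\ with a fixed finitely supported law $\kappa$. Then there is an equivariant i.i.d.\ field $\ell'$ on $\Gamma$, independent of $\cY$ and of base entropy $\alpha\ent(\kappa)$, such that $\cY\vee\sigma(\ell')=\cY\vee\sigma(\ell)$ up to null sets.
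\end{lemma}

\begin{proof}
All sets and bijections in this proof are equivariant and $\cY$-measurable. We use two invertible operations, both of which keep the letters conditionally i.i.d.

First, letters can be moved to any other set of the same density. To find a bijection, go through the elements $\gamma\in\Gamma$ in turn, matching $x$ in the first set to $x\gamma$ in the second whenever both are still unmatched. The two leftover sets have equal density and cannot both be nonempty. By ergodicity, both are empty.

Second, on a set of positive density, $\kappa$ can be replaced by any finitely supported $\kappa'$ of the same entropy. Every countable Borel equivalence relation with infinite classes contains a Borel bijection whose orbits are all infinite \cite[Lemma 3.25]{JKL}. By freeness, this splits our set into doubly infinite sequences. Along each sequence, apply Ornstein's shift-equivariant isomorphism between $\kappa^\Z$ and $\kappa'^\Z$ \cite{O70}.

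Suppose $\alpha=1/m$. Replace $\kappa$ by an $m$-fold product of a law of entropy $\ent(\kappa)/m$. Since $\cY$ is atomless, $\Gamma$ can be split into $m$ sets of density $1/m$. Move the $i$'th coordinates of the letters to the $i$'th set. This gives $\ell'$. For general $\alpha$, split $A$ according to the binary expansion of $\alpha$ and take the product of the resulting independent fields.
\end{proof}

\subsection{Revealing the stacks in rounds}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
\emph{Step 1: finite trajectories that read the stacks.} For $T\ge2$, let $\zeta^T=(\zeta^T_{x,i})_{x\in\Gamma,\,1\le i\le T}$ consist of i.i.d.\ $\mathrm{POI}(u/T^2)$ variables. Take these fields independent of each other and of $\cZ$. The base entropy of $\zeta^T$ is $O(T^{-1}\log T)$.

Place $\zeta^T_{x,i}$ numbered particles of rank $i$ at $x$. Enumerate all finite patterns. Colour $x$ by the index of the first pattern that occurs in $\zeta^T$ at $x$ but at no other vertex within distance $2T$. Such a pattern exists, since the action on $\zeta^T$ is essentially free. Compare particles lexicographically by rank, colour and number. Each particle waits until all earlier particles that start within distance $2T$ of it have finished. It then makes $T-1$ steps, always following the lowest unused entry of $\xi$ at its position.

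By K\H{o}nig's lemma, each particle waits, directly or indirectly, for only finitely many others. Particles starting more than $2T$ apart use disjoint stacks. So the procedure is well defined and equivariant. Every step reads a new entry. Hence, given $\zeta^T$, the paths are independent random walks, and given also the paths, the unused entries are i.i.d.\ uniform. Let $M^T_x$ be the number of entries used at $x$. Then $\E M^T_o=u(T-1)/T$.

\emph{Step 2: $M^T_o\to N^u_o$ in $L^1$.} For this step only, give each particle of rank $i$ an independent uniform label in $((i-1)u/T,\,iu/T]$. The labeled paths form the finite-length interlacement of \cite{BRR}, with labels in $[0,u]$. Fix a finite $K\ni o$, and let $K^+$ consist of $K$ and its neighbours. Cut each path that visits $K^+$ down to the part between its first and last visits to $K^+$. The proof of \cite[Lemma 4.11]{BRR} shows that the resulting labeled point process converges in total variation to the corresponding one for $\cZ^u$. (That proof has $u=1$; superposition and restriction give general $u$.)

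With probability tending to one, no path ends in $K^+$, and the paths that visit $K^+$ have distinct ranks. On this event the used entries over $K$ are read from the cut paths exactly as for $\cZ^u$. In both systems the remaining entries are independent and uniform. So the law of $(M^T_o,\xi|_K)$ converges in total variation to that of $(N^u_o,\xi|_K)$.

By Theorem~\ref{thm:stacks}, for any $\theta>0$ there are $K$ and $F$ with $\prob(N^u_o\ne F(\xi|_K))<\theta$. Then also $\prob(M^T_o\ne F(\xi|_K))<\theta$ for large $T$. Thus $M^T_o\to N^u_o$ in probability. The means converge too, which gives convergence in $L^1$.

\emph{Step 3: the rounds.} Choose $T_1<T_2<\cdots$ such that
\[
\sum_j\Big(\ent(\zeta^{T_j}_o)+\log d\cdot\E|M^{T_j}_o-N^u_o|\Big)\le\veps.
\]
Put $\zeta=(\zeta^{T_j})_j$ and $L=\sup_jM^{T_j}$. Almost surely $M^{T_j}\to N^u$ pointwise. So $L\ge N^u$, and
\[
\veps':=\ent(\zeta_o)+(\E L_o-u)\log d\le\veps.
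\]
Starting from $\zeta$ alone, reveal the stacks in rounds. In each round, run each of the systems $T_1,T_2,\dots$ separately, as far as the entries revealed so far allow. Reveal the next entry at every vertex where some system asks for it. Each step of each particle depends on finitely many earlier steps. Therefore the entries eventually revealed at $x$ are exactly the first $L_x$.

Let $\cA_i$ be generated by $\zeta$ and the first $i$ rounds. The set of entries revealed in round $i+1$ is $\cA_i$-measurable. By induction, the unrevealed entries are i.i.d.\ uniform given $\cA_i$. The action on $\cA_i$ is ergodic, being a factor of the Bernoulli shift $(\zeta,\xi)$, and it is essentially free because of $\zeta$. Apply Lemma~\ref{lem:recode} to each round. The resulting fields are independent of each other and of $\zeta$, and the densities of the rounds add up to $\E L_o$. So the action on $\cA_\infty=\bigvee_i\cA_i$ is
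\[
\sB_{\ent(\zeta_o)+\E L_o\log d}=\sB_{u\log d+\veps'}.
\]

Now repeat this argument with $\cA'_i=\cA_i\vee\sigma(\cZ^u)$. Given $\cA'_0$, the entries up to height $N^u$ are known, and those above are i.i.d.\ uniform. Only the latter are newly revealed, and their total density is $\E L_o-u$. So the action on $\cA'_\infty$ is $\sZ_u\times\sB_{\veps'}$.

It remains to check that $\cA'_\infty=\cA_\infty$. Let $\xi^-$ be the stacks cut at height $N^u$, and let $\xi^+$ be the stacks that remain above that height. Since $N^u=\lim_jM^{T_j}\le L$, the variable $\xi^-$ is $\cA_\infty$-measurable. By Theorem~\ref{thm:stacks}, $\cZ^u$ is a function of $(\xi^-,\xi^+)$. But $\xi^+$ comes from the labels above $u$, so it is independent of $(\cZ^u,\xi^-)$. Hence $\cZ^u$ is a function of $\xi^-$ alone.

We have shown that $\sZ_u\times\sB_{\veps'}\cong\sB_{u\log d+\veps'}$. Multiplying both sides by $\sB_{\veps-\veps'}$ proves the lemma.
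\end{proof}

\subsection{Extracting fair bits}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
By transience, $d\ge3$, and there is $s_0\in S$ from which the walk has a positive chance of never returning to $S\cup\{o\}$. Fix distinct $s,s'\in S\setminus\{s_0\}$. Call $x$ a \emph{switch} if $N^u_x=3$, $N^u_{xs}=N^u_{xs'}=1$, and some trajectory of $\cZ^u$ contains one of the segments
\[
(x,\,xs,\,x,\,xs',\,x)\qquad\text{or}\qquad(x,\,xs',\,x,\,xs,\,x).
\]
Let the bit $\ell_x$ record which segment occurs. A trajectory can arrive and leave through $xs_0$, so the switches have a positive density $\alpha$.

The segments of distinct switches share no visit. Otherwise an endpoint of one would lie in the other, whose only vertex with local time $3$ is its own switch. To \emph{flip} a switch is to exchange its segment for the other one. Flipping any set of switches preserves all local times, so all switches remain switches. The operation is undone in the same way, so it creates no new switches.

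Let $Y$ be the configuration in which every switch is set to the first segment. Then $Y$ determines the set of switches, and $(Y,\ell)$ determines $\cZ^u$. Flipping a given vertex $x$ whenever it is a switch preserves the law of $\cZ^u$, by the local description with $K=\{x,xs,xs'\}$. It also preserves $Y$. So the conditional law of $\ell$ given $Y$ is invariant under changing any one bit. This means that the bits are conditionally i.i.d.\ and fair.

The action $\sY$ on $Y$ is ergodic, since it is a factor of a Bernoulli shift. To see that it is essentially free, suppose that $\gamma\ne o$ fixes $Y$. The labels are distinct, so each trajectory $w$ of $Y$ satisfies $\gamma w(n)=w(n+m)$ for all $n$ and some $m\ne0$. The number of visits of $w$ to $w(n)$ is then periodic in $n$, hence bounded. However, flips do not change the visit counts of a trajectory. These counts are almost surely unbounded, because a random walk contains arbitrarily long runs back and forth along an edge.

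Lemma~\ref{lem:recode} now gives $\sZ_u\cong\sB_{\alpha\log2}\times\sY$.
\end{proof}

\section{Obstructions to finitary codings}

A factor of i.i.d.\ is \emph{finitary} if there are almost surely finite equivariant radii $\rho_x$ with the following property. The event $\{\rho_x\le m\}$, and on this event the output at $x$, are determined by the input within distance $m$ of $x$.

\begin{proof}[Proof of Proposition~\ref{prop:fin}]
Suppose that $(\cL^u_x)_x$ is a finitary factor for some $u\in(0,\infty]$. Inputs in disjoint balls are independent, the sets $\cL^u_x$ are countable, and any fixed number belongs to $\cL^u_y$ with probability zero. So almost surely, for all $x,y,m$,
\begin{equation}\label{eq:disj}
\rho_x\le m,\quad\rho_y\le m,\quad\mathrm{dist}(x,y)>2m\quad\Longrightarrow\quad\cL^u_x\cap\cL^u_y=\emptyset.
\end{equation}

(i) For suitable $x,y,m$ the premise of \eqref{eq:disj} has positive probability. But almost surely some trajectory of $\cZ$ visits both $x$ and $y$. This contradicts \eqref{eq:disj} for $u=\infty$.

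(ii) Each label that occurs is carried by infinitely many vertices. By \eqref{eq:disj}, those among them that minimize $\rho$ form a finite nonempty set. Let each $x$ send a unit of mass for every label in $\cL^u_x$, divided equally over the corresponding finite set. The expected mass sent by a vertex is $u\,\capa(\{x\})<\infty$, while the expected mass received is infinite. This contradicts the mass transport principle.

(iii) Suppose that $\mathcal I^u$ is a finitary factor. Choose $m$ such that $\delta=\prob(x\in\mathcal I^u,\,\rho_x\le m)>0$, and let $v$ be the size of a ball of radius $2m$. Every finite $K$ contains at least $|K|/v$ vertices whose balls of radius $m$ are disjoint. Hence
\[
e^{-u\,\capa(K)}=\prob(\mathcal I^u\cap K=\emptyset)\le(1-\delta)^{|K|/v}.
\]
So $\capa(K)/|K|$ is bounded away from zero. Since $\capa(K)$ is at most the size of the inner vertex boundary of $K$, the graph is nonamenable.
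\end{proof}

\end{document}
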